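\documentclass[letterpaper,reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\pD}{{}^{\mathrm{p}}\!D}
\newcommand{\pH}{{}^{\mathrm{p}}\!H}
\newcommand{\ptau}{{}^{\mathrm{p}}\tau}
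\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\title{Linkage and a square root bound\\ on cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Local cohomology, Cohomological dimension, Linkage, Lefschetz theorems}
\subjclass[2020]{13D45, 13C40, 14B15, 14F20, 14M06}

\begin{document}

\begin{abstract}
In characteristic zero the cohomological dimension of a Cohen--Macaulay ideal can exceed its height, and the known general bounds on the excess are linear in the dimension $n$ of the ring.
We prove that within each linkage class the excess is $O(\sqrt n)$.
For a licci ideal of grade $c$ in any Noetherian local ring, the excess $e$ satisfies $e(e+1)/2\le n-c$.
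This bound on $e$ is within $3$ of the optimal one for all $n\ge c\ge 3$.
As applications we obtain vanishing of Lyubeznik numbers and an obstruction to being licci that depends only on the radical.
We also prove a Barth--Lefschetz theorem for licci projective schemes $X$ with arbitrary singularities, valid in degrees up to about $\dim X-\sqrt{2\dim X}$.
\end{abstract}

\maketitle

\section{Introduction}

For an ideal $\ba$ of a Noetherian ring $R$, the \textit{cohomological dimension} $\cd(R,\ba)$ is the largest $i$ such that $H^i_{\ba}(R)\ne0$.
Suppose that $S$ is a regular local ring of dimension $n$.
In positive characteristic, Peskine and Szpiro \cite{PS1} proved that $\cd(S,\ba)\le n-\depth S/\ba$.
Thus a Cohen--Macaulay ideal of height $c$ has cohomological dimension exactly $c$.
In characteristic zero the inequality holds when the depth is at most three.
In depth three this is due to Varbaro \cite{Va} for graded ideals and to Dao and Takagi \cite{DT} for rings essentially of finite type over a field; see Ma \cite{Ma} for unramified mixed characteristic.
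In larger depth it fails, and one would like to know by how much.

\begin{ques}\label{main question}
Let $\ba\subset S$ be a Cohen--Macaulay ideal of height $c$.
How large can $\cd(S,\ba)-c$ be in terms of $n$ and $c$?
\end{ques}

This is the Cohen--Macaulay case of the problem of bounding cohomological dimension under Serre's conditions, which goes back to Huneke and Lyubeznik; see \cite[Question 1.1]{DHS}.
The published general bounds are linear in $n$ for fixed $c\ge2$.
Faltings \cite{Fa} gives $\cd(S,\ba)\le n-\lfloor (n-1)/c\rfloor$ in equal characteristic.
Dao and Takagi \cite{DT} give $n-2-\lfloor (n-3)/c\rfloor$ under $(S_3)$, and Huneke and Lyubeznik \cite{HL} give $n-\lfloor n/(c+1)\rfloor-\lfloor (n-1)/(c+1)\rfloor$ when $S/\ba$ is normal.
Dao, Huneke and Schweig \cite{DHS} found a logarithmic bound for square-free monomial ideals of height two with $(S_2)$ quotient, and suggested that the linear bounds might be improved asymptotically.

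We show that inside a linkage class the growth is at most of order $\sqrt n$.
Recall that an ideal is \textit{licci} if it lies in the linkage class of a complete intersection.
In a regular local ring, all Cohen--Macaulay ideals of height two \cite{PS2} and all Gorenstein ideals of height three \cite{Wa} are licci.
Our first theorem requires no hypothesis on the ambient ring.

\begin{thm}[cf.~Theorem \ref{general}]\label{licci thm}
Let $R$ be a Noetherian local ring of dimension $n$ and let $\ba\subset R$ be a licci ideal of grade $c$.
If $\cd(R,\ba)=c+e$, then
\[
\frac{e(e+1)}{2}\le n-c.
\]
In particular, $\cd(R,\ba)\le c+\sqrt{2(n-c)}$.
\end{thm}

The bound on $e$ depends only on $n-c$, and not on the number of generators of $\ba$ or the number of links.
For every $n\ge c\ge3$ it is within $3$ of the best possible bound, already for regular rings of characteristic zero (Example \ref{pfaffian}).
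For an arbitrary linkage class, the same inequality holds up to a constant that can be read off from any one member of the class.

\begin{thm}[cf.~Theorem \ref{general}]\label{class thm}
Let $S$ be a regular local ring of dimension $n$.
Let $\bb\subset S$ be a Cohen--Macaulay ideal of height $c$ with $c+d$ minimal generators, and let $r$ be the type of $S/\bb$.
If $\ba$ is in the linkage class of $\bb$ and $\cd(S,\ba)=c+e$, then
\[
\binom{e+1}{2}\le n-c+\binom{d+1}{2}+\binom{r+1}{2}-1.
\]
\end{thm}

The proofs combine two facts.
The first concerns the iterated generic links of Huneke and Ulrich \cite{HU}.
We show that the height of a prime containing such a link is bounded below by a quadratic function of the deviation and the type at that prime (Proposition \ref{link step}).
Hence the higher local cohomology modules of a generic link have supports of very large codimension.
The second fact is that such modules contribute nothing after base change to a ring of small dimension (Lemma \ref{tor}).

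The idea of specializing from a generic ideal comes from Huneke, Katz and Marley \cite{HKM} and from Lyubeznik, Singh and Walther \cite{LSW}.
They used it to prove that the top local cohomology module of a determinantal ideal vanishes over rings of small dimension.
Bounds on the cohomological dimension of certain residual intersections, in terms of numbers of generators, appear in \cite{BPW}.
For other recent work on the generic models and the generators of licci ideals, see \cite{GNW} and \cite{HPU}.

Among the applications are a vanishing theorem for Lyubeznik numbers (Proposition \ref{lyubeznik}) and a proof that most generic determinantal varieties of codimension at least three carry no licci structure, reduced or not (Proposition \ref{radical}).
The same method also gives a topological statement, which has content in every characteristic.

\begin{thm}[=Theorem \ref{barth}]
Let $X\subset\pP^N$ be a closed subscheme over an algebraically closed field $k$ whose homogeneous ideal is licci at the irrelevant ideal.
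Let $e$ be the largest integer with $e(e+1)/2\le\dim X+1$, and let $\ell$ be a prime invertible in $k$.
Then the restriction map
\[
H^i_{\text{\rm\'et}}(\pP^N,\F_\ell)\to H^i_{\text{\rm\'et}}(X,\F_\ell)
\]
is bijective for $i<\dim X-e$ and injective for $i=\dim X-e$.
If $k=\C$, the same holds for singular cohomology with integer coefficients.
\end{thm}

Barth's theorem \cite{Ba} and its extension by Ogus \cite{Og} require $X$ to be smooth or a local complete intersection.
Without assumptions on the singularities, the general results in codimension $c$ reach degrees of order $N/c$; see \cite{Lyu2}.

These theorems do not answer Question \ref{main question} completely.
The constant in Theorem \ref{class thm} depends on the linkage class, and we do not know a sublinear bound that is uniform over all Cohen--Macaulay ideals of a given height $c\ge3$ (Question \ref{open}).

\vspace*{0.75em}

Rings are commutative and Noetherian, and $c$ denotes a positive integer.
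We write $\mu(M)$ for the minimal number of generators of a module over a local ring, and $k(\fp)$ for the residue field at a prime $\fp$.

\section{Main results on linkage and cohomological dimension}

We begin by fixing the terminology of linkage over an arbitrary ring.

\begin{defn}
A proper ideal $\bb$ of a ring $A$ is \textit{perfect of grade $c$} if its grade and $\pd_AA/\bb$ both equal $c$.
We then put $\omega_{\bb}=\Ext^c_A(A/\bb,A)$.
For a prime $P\supset\bb$, the \textit{deviation} and the \textit{type} of $\bb_P$ are
\[
d(\bb_P)=\mu(\bb_P)-c\ge0,\qquad r(\bb_P)=\mu((\omega_{\bb})_P)\ge1.
\]
Two proper ideals $\bb,\bb'$ of grade $c$ in a local ring are \textit{linked} if $\bb'=(\alpha):\bb$ and $\bb=(\alpha):\bb'$ for some regular sequence $\alpha=\alpha_1,\dots,\alpha_c$ in $\bb\cap\bb'$.
The \textit{linkage class} of $\bb$ consists of the ideals reached from $\bb$ by finitely many links.
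An ideal is \textit{licci} if its linkage class contains an ideal generated by a regular sequence.
\end{defn}

The next lemma is standard \cite{PS2}.
We include the proof because we need base change along arbitrary ring maps.

\begin{lem}\label{duality}
Let $\bb\subset A$ be perfect of grade $c$.
Let $\alpha=\alpha_1,\dots,\alpha_c$ be elements of $\bb$ whose Koszul complex is acyclic, and put $\bb'=(\alpha):\bb$.
\begin{enumerate}
\item The ideal $\bb'$ is either $A$ or perfect of grade $c$. Moreover $\bb'/(\alpha)\cong\omega_{\bb}$ and $\Ext^c_A(A/\bb',A)\cong\bb/(\alpha)$.
\item Let $A\to R$ be a ring map such that $\bb R$ is perfect of grade $c$ and the image of $\alpha$ is a regular sequence. Then $\bb'R=(\alpha)R:\bb R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The functor $\Ext^c_A(-,A)$ is an exact duality on finitely generated modules of grade at least $c$ and projective dimension at most $c$.
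All three terms of
\[
0\to\bb/(\alpha)\to A/(\alpha)\to A/\bb\to0
\]
are such modules.
On $A/(\alpha)$-modules the duality agrees with $\Hom_A(-,A/(\alpha))$.
It therefore identifies $\omega_\bb$ with $\bb'/(\alpha)\subset A/(\alpha)$, and the dual of $\bb/(\alpha)$ with $A/\bb'$.
The assertions follow.

(2) Choose a resolution $F$ of $A/\bb$ of length $c$ by finitely generated projective modules, with $F_0=A$.
Lift $A/(\alpha)\to A/\bb$ to a map $\psi$ from the Koszul complex to $F$.
By the proof of (1), $\bb'$ is generated by $\alpha$ and the image of $\psi_c^*\colon F_c^*\to A$.
The complex $F\otimes_AR$ has length $c$, and its homology is killed by the ideal $\bb R$ of grade $c$.
By the acyclicity lemma it resolves $R/\bb R$.
The same description of the colon ideal thus applies over $R$, with $\psi\otimes R$ in place of $\psi$.
\end{proof}

Let $A$ be regular and let $\bb=(g_1,\dots,g_m)$ be perfect of grade $c$.
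Take a $c\times m$ matrix $T$ of indeterminates and put
\[
A'=A[T],\qquad f_i=\sum_{j=1}^mT_{ij}g_j\quad(1\le i\le c),\qquad \bb'=(f_1,\dots,f_c):\bb A'.
\]
Following \cite{HU}, we call $(A',\bb')$ a \textit{generic link} of $(A,\bb)$.
Every prime containing $f=f_1,\dots,f_c$ has height at least $c$.
Indeed, either it contains $\bb$, or it misses some $g_j$, and after inverting $g_j$ the $f_i$ can replace the variables $T_{1j},\dots,T_{cj}$.
So the Koszul complex on $f$ is acyclic, and Lemma \ref{duality} applies.

Our main tool is the following function of the deviation and the type.

\begin{defn}
For a perfect ideal $\bb\subset A$ of grade $c$ and a prime $P\supset\bb$, put
\[
\Phi(\bb_P)=\binom{d(\bb_P)+1}{2}+\binom{r(\bb_P)+1}{2}-1.
\]
For an integer $\kappa\ge0$, we say that $(A,\bb)$ satisfies $(H_\kappa)$ if
\[
\height P\ge c+\Phi(\bb_P)-\kappa\qquad\text{for every prime }P\supset\bb.
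\]
\end{defn}

Note that $\Phi(\bb_P)=0$ if $\bb_P$ is generated by a regular sequence.
Note also that $\Phi$ does not increase under localization.

\begin{prop}\label{link step}
Let $A$ be regular, let $\bb\subset A$ be perfect of grade $c$, and let $(A',\bb')$ be a generic link with $\bb'\ne A'$.
If $(A,\bb)$ satisfies $(H_\kappa)$, then so does $(A',\bb')$.
\end{prop}

\begin{proof}
Let $P\supset\bb'$ be a prime of $A'$ and put $\fp=P\cap A$.
If $\fp\not\supset\bb$, then $\bb'_P=(f)_P$.
In that case $\Phi(\bb'_P)=0$ and $\height P\ge c$, as required.

Suppose that $\fp\supset\bb$, and write $d=d(\bb_\fp)$ and $r=r(\bb_\fp)$.
The vector space $V=\bb\otimes_Ak(\fp)$ has dimension $c+d$.
Let $c-u$ be the dimension of the span of $f_1,\dots,f_c$ in $V\otimes_{k(\fp)}k(P)$, so that $0\le u\le c$.
Lemma \ref{duality} (1) gives $\omega_{\bb'}\cong\bb A'/(f)$ and $\bb'/(f)\cong\omega_\bb\otimes_AA'$.
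Hence
\begin{equation}\label{invariants}
r(\bb'_P)=d+u,\qquad d(\bb'_P)\le r.
\end{equation}

\begin{claim}
$\height P\ge\height\fp+u(d+u)$.
\end{claim}

\begin{proof}[Proof of Claim]
By flatness, $\height P-\height\fp$ is the height of the image of $P$ in $k(\fp)[T]$.
Expressing $g_1,\dots,g_m$ in a basis of $V$ gives an $m\times(c+d)$ matrix $\gamma$ over $k(\fp)$ of rank $c+d$.
The entries of $T\gamma$ are then linearly independent linear forms, so $T\gamma$ is a generic $c\times(c+d)$ matrix.
Its rows are the coordinates of the $f_i$, so it has rank $c-u$ modulo $P$.
The matrices of this size and of rank at most $c-u$ form a variety of codimension $u(d+u)$.
\end{proof}

By \eqref{invariants},
\[
\Phi(\bb'_P)\le\binom{r+1}{2}+\binom{d+u+1}{2}-1
=\Phi(\bb_\fp)+ud+\frac{u(u+1)}{2}
\le\Phi(\bb_\fp)+u(d+u).
\]
Together with the claim and $(H_\kappa)$ for $(A,\bb)$, this yields
\[
\height P\ge c+\Phi(\bb_\fp)-\kappa+u(d+u)\ge c+\Phi(\bb'_P)-\kappa. \qedhere
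\]
\end{proof}

\begin{cor}\label{model}
Let $A_0$ be a regular ring and let $\bb_0\subset A_0$ be a perfect ideal of grade $c$ satisfying $(H_\kappa)$.
Let $A_0\to R$ be a map to a local ring such that $\bb_0R$ is perfect of grade $c$, and let $\ba$ be in the linkage class of $\bb_0R$.
Then $\ba$ is perfect of grade $c$.
Moreover, there exist a polynomial ring $A$ over $A_0$, an $A_0$-algebra map $A\to R$ and an ideal $I\subset A$ such that $IR=\ba$ and
\begin{equation}\label{quadratic}
\height P\ge c+\binom{i+1}{2}-\kappa
\end{equation}
for every $i\ge1$ and every prime $P\subset A$ with $\mu(I_P)\ge c+i$.
\end{cor}

\begin{proof}
Choose a chain of links $\bb_0R=\ba_0,\ba_1,\dots,\ba_s=\ba$.
Each $\ba_t$ is perfect of grade $c$ by Lemma \ref{duality} (1).
We construct pairs $(A_t,\bb_t)$ satisfying $(H_\kappa)$, together with maps $A_t\to R$ such that $\bb_tR=\ba_t$.

Suppose that $(A_t,\bb_t)$ is given, with $\bb_t=(g_1,\dots,g_m)$, and let $(A_{t+1},\bb_{t+1})$ be its generic link.
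Write $\ba_{t+1}=(\alpha):\ba_t$ and $\alpha_i=\sum_j\tau_{ij}g_j$ with $\tau_{ij}\in R$.
Extend the map to $R$ by $T_{ij}\mapsto\tau_{ij}$.
Lemma \ref{duality} (2) shows that $\bb_{t+1}R=\ba_{t+1}$.
In particular $\bb_{t+1}$ is proper, so it is perfect of grade $c$, and it satisfies $(H_\kappa)$ by Proposition \ref{link step}.

Take $(A,I)=(A_s,\bb_s)$.
If $\mu(I_P)\ge c+i\ge2$, then $P\supset I$ and $d(I_P)\ge i$.
Since $r(I_P)\ge1$, we get $\Phi(I_P)\ge\binom{i+1}{2}$, and \eqref{quadratic} follows.
\end{proof}

To pass from $A$ to $R$ we use a theorem of Lyubeznik \cite[Corollary 3.6 (b)]{Lyu1}.
It states that over a regular ring $A$ containing $\Q$, the injective dimension of $H^j_I(A)$ is at most the dimension of its support.

\begin{lem}\label{tor}
Let $A$ be a regular ring containing $\Q$ and let $N=H^j_I(A)$.
Assume that every prime in $\Supp N$ has height at least $s$.
Let $B$ be a Noetherian $A$-algebra and let $M$ be a finitely generated $B$-module of finite dimension.
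Then
\[
\Tor^A_t(N,M)=0\qquad\text{for all }t<s-\dim M.
\]
\end{lem}

\begin{proof}
First let $P\subset A$ be a prime of height $h$.
The Koszul complex on a regular system of parameters of $A_P$ is self-dual, so
\[
\Tor^A_t(N,k(P))\cong\Ext^{h-t}_{A_P}(k(P),N_P).
\]
Either $N_P=0$, or its support has dimension at most $h-s$.
By Lyubeznik's theorem the right side vanishes for $t<s$.
For a prime $\fq\subset B$, the field $k(\fq)$ is a vector space over $k(\fq\cap A)$.
Therefore
\begin{equation}\label{fibres}
\Tor^A_t(N,k(\fq))=0\qquad\text{for all }t<s.
\end{equation}

We now use induction on $\delta=\dim M$.
By a prime filtration we may assume that $M=B/\fq$.
The quotient $Q=k(\fq)/M$ is a directed union of finitely generated $B$-modules of dimension less than $\delta$, and it is zero if $\delta=0$.
In the exact sequence
\[
\Tor^A_{t+1}(N,Q)\to\Tor^A_t(N,M)\to\Tor^A_t(N,k(\fq)),
\]
the first term vanishes for $t<s-\delta$ by induction, and the last vanishes by \eqref{fibres}.
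\end{proof}

The next lemma reduces everything to characteristic zero.
It is a form of the Frobenius argument of Peskine and Szpiro \cite{PS1}.
Sharper statements are known for generic determinantal ideals \cite{LSW} and for unramified regular local rings \cite{Ma}.

\begin{lem}\label{rational}
Let $R$ be a local ring, let $\ba$ be a proper ideal with $\pd_RR/\ba\le c$, and let $M$ be an $R$-module.
Then $H^j_\ba(M)$ is a $\Q$-vector space for every $j\ge c+2$.
\end{lem}

\begin{proof}
Fix a prime number $p$.
We first show that $H^j_\ba(N)=0$ for $j>c$ whenever $pN=0$.
Put $\overline R=R/pR$ and let $F$ be the minimal free resolution of $R/\ba$.
For a power $q$ of $p$, let $F_q$ be the base change of $F\otimes_R\overline R$ along the $q$-th power map of $\overline R$.
This is a free complex of length at most $c$ which is exact outside $V(\ba)$.
Consequently
\[
R\Hom_{\overline R}(F_q,N)\cong R\Hom_{\overline R}(F_q,R\Gamma_\ba N).
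\]
The quotient map $\overline R\to\overline R/\ba^{[q]}\overline R$ factors through $F_q$.
It follows that the natural map
\[
\Ext^j_{\overline R}(\overline R/\ba^{[q]}\overline R,N)\to H^j_\ba(N)
\]
factors through $H^j(\Hom_{\overline R}(F_q,N))$, which is zero for $j>c$.
As $q$ varies, the images of these maps exhaust $H^j_\ba(N)$.
This proves the vanishing.

Apply it to the kernel and the cokernel of multiplication by $p$ on $M$.
We find that both maps $H^j_\ba(M)\to H^j_\ba(pM)\to H^j_\ba(M)$ are bijective for $j\ge c+2$.
Their composite is multiplication by $p$.
\end{proof}

We can now prove the main theorem.
It bounds the cohomological dimension not only over $R$, but also after an arbitrary change of rings.

\begin{thm}\label{general}
Let $R$ be a local ring and let $\ba\subset R$ be an ideal of grade $c$.
Assume one of the following.
\begin{enumerate}
\item The ideal $\ba$ is licci. In this case put $\kappa=0$.
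\item The ring $R$ is regular, and $\ba$ is in the linkage class of a Cohen--Macaulay ideal $\bb$. In this case put $\kappa=\Phi(\bb)$.
\end{enumerate}
Let $B$ be a Noetherian $R$-algebra of finite dimension.
If $e\ge1$ and $H^{c+e}_\ba(B)\ne0$, then
\[
\binom{e+1}{2}\le\dim B-c+\kappa.
\]
\end{thm}

\begin{proof}
In case (1), let $A_0=\Z[y_1,\dots,y_c]$ and $\bb_0=(y_1,\dots,y_c)$.
Send the $y_i$ to a regular sequence that generates an ideal in the linkage class of $\ba$.
In case (2), let $(A_0,\bb_0)=(R,\bb)$.
In both cases $(A_0,\bb_0)$ satisfies $(H_\kappa)$.
Let $A\to R$ and $I\subset A$ be as in Corollary \ref{model}.

If $e=1$, the assertion follows from Grothendieck's vanishing theorem, which gives $\dim B\ge c+1$.
Assume that $e\ge2$, and put $A_\Q=A\otimes\Q$ and $B_\Q=B\otimes\Q$.
By Lemma \ref{rational},
\[
H^{c+e}_I(B_\Q)=H^{c+e}_\ba(B)\ne0.
\]
The \v{C}ech complex on generators of $I$ is a bounded complex of flat modules, so there is a convergent spectral sequence
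\[
\Tor^{A_\Q}_t\big(H^j_I(A_\Q),B_\Q\big)\Longrightarrow H^{j-t}_I(B_\Q).
\]
Hence $\Tor^{A_\Q}_{i-e}(H^{c+i}_I(A_\Q),B_\Q)\ne0$ for some $i\ge e$.

A prime $P$ in the support of $H^{c+i}_I(A_\Q)$ satisfies $\mu(I_P)\ge c+i$, so its height is bounded below by \eqref{quadratic}.
Since $\dim B_\Q\le\dim B$, Lemma \ref{tor} now gives
\[
i-e\ge c+\binom{i+1}{2}-\kappa-\dim B.
\]
Rearranging and using $i\ge e$, we obtain
\[
\dim B-c+\kappa\ge\binom{i}{2}+e\ge\binom{e}{2}+e=\binom{e+1}{2}. \qedhere
\]
\end{proof}

Theorems \ref{licci thm} and \ref{class thm} are the case $B=R$; both are trivial when $e=0$.
We close the section by showing that the first of them is nearly optimal.

\begin{eg}\label{pfaffian}
Let $Y$ be a generic alternating matrix of size $2m+1$.
Let $J\subset\C[Y]$ be the ideal of its Pfaffians of size $2m$.
At the origin $J$ is Gorenstein of height three, hence licci \cite{Wa}.
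Its cohomological dimension is $2m+1$; see \cite{Bar} or \cite{RWW}.
So the excess is $e_0=2m-2$, and
\[
\dim\C[Y]/J=m(2m+1)-3=\frac{e_0(e_0+5)}{2}.
\]
Adjoining a new variable to the ring and to the ideal preserves the licci property, the excess and the dimension of the quotient.
Adjoining a variable only to the ring preserves the first two and raises the third by one.

Given $n\ge c\ge3$, let $e_0$ be the largest even integer with $e_0(e_0+5)/2\le n-c$.
We have constructed a licci ideal of height $c$, in a regular local ring of dimension $n$, with cohomological dimension $c+e_0$.
On the other hand, any $e$ permitted by Theorem \ref{licci thm} satisfies
\[
e(e+1)\le2(n-c)<(e_0+2)(e_0+7)<(e_0+4)(e_0+5).
\]
Thus $e\le e_0+3$.
\end{eg}

\section{Applications}

We start with Lyubeznik numbers \cite{Lyu1}.
Let $S$ be a regular local ring of dimension $n$ containing a field, with residue field $k$.
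The Lyubeznik numbers of $R=S/\ba$ are
\[
\lambda_{i,j}(R)=\dim_k\Ext^i_S(k,H^{n-j}_\ba(S)).
\]

\begin{prop}\label{lyubeznik}
Suppose that $\ba$ is licci, and put $\delta=\dim R$.
For every $e\ge1$,
\[
\lambda_{i,\delta-e}(R)=0\qquad\text{whenever }i>\delta-\binom{e+1}{2}.
\]
In particular, $\lambda_{i,j}(R)=0$ for all $i$ if $j<\delta-\sqrt{2\delta}$.
\end{prop}

\begin{proof}
Let $c=n-\delta$.
In positive characteristic $H^{c+e}_\ba(S)=0$ by \cite{PS1}, so we may assume that $S$ contains $\Q$.
Apply Theorem \ref{general} with $B=S_\fp$.
It shows that every prime $\fp$ in the support of $H^{c+e}_\ba(S)$ has height at least $c+\binom{e+1}{2}$.
The support is therefore empty or of dimension at most $\delta-\binom{e+1}{2}$.
We conclude by Lyubeznik's bound on the injective dimension.
\end{proof}

Cohomological dimension depends only on the radical of an ideal.
Our theorems therefore restrict all Cohen--Macaulay structures on a given variety at once.

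\begin{prop}\label{radical}
Let $Y$ be a generic $m\times(m+c-1)$ matrix over a field $k$ of characteristic zero, with $m,c\ge2$.
Let $S=k[Y]_{(Y)}$ and let $\fp\subset S$ be the ideal of maximal minors of $Y$.
Suppose that $\ba$ is a Cohen--Macaulay ideal with $\sqrt\ba=\fp$.
Then every ideal $\bb$ in the linkage class of $\ba$ satisfies
\[
\Phi(\bb)\ge\frac{m-1}{2}\Big((c-1)^2(m-1)+c-1-2(m+c)\Big).
\]
In particular, no licci ideal has radical $\fp$ if $c=3$ and $m\ge5$, if $c=4$ and $m\ge3$, or if $c\ge5$.
\end{prop}

\begin{proof}
Here $\height\fp=c$ and $\dim S-c=(m-1)(m+c)$.
By Bruns and Schw\"anzl \cite{BS}, $\cd(S,\fp)=m(c-1)+1$, so the excess is $e=(m-1)(c-1)$.
The inequality is Theorem \ref{class thm} with these values.
Its right side is positive in the cases listed, whereas $\Phi$ vanishes on complete intersections.
\end{proof}

Next we prove the Lefschetz theorem.
We work with constructible complexes of $\F_\ell$-sheaves on varieties over an algebraically closed field in which $\ell$ is invertible.
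We write $D^{\ge t}$ for the standard $t$-structure and $\pD^{\ge t}$ for the middle perverse one.
We use the following facts from \cite[\S\S 2.2, 4.1, 4.2]{BBD}.
\begin{enumerate}
\item[(a)] One has $D^{\ge t}\subset\pD^{\ge t}$. A perverse sheaf whose support has dimension at most $u$ lies in $D^{\ge-u}$.
\item[(b)] If $Z$ is affine and $K\in\pD^{\ge t}(Z)$, then $H^i_c(Z,K)=0$ for $i<t$.
\item[(c)] Let $W$ be smooth of dimension $M$, and let $j$ be the inclusion of the complement of a closed subset defined by $\nu\ge1$ equations. Then $j_!\F_\ell\in\pD^{\ge M+1-\nu}$.
\item[(d)] If $W$ is smooth of dimension $n$ and $\varphi\colon W\to\A^M$ is a morphism, then $\varphi^*$ sends $\pD^{\ge t}$ into $\pD^{\ge t+n-M}$.
\end{enumerate}
Fact (c) follows from the \v{C}ech resolution, because extension by zero along an affine open immersion is $t$-exact.
For (d), factor $\varphi$ through its graph.
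Pullback to $W\times\A^M$ raises perverse degrees by $n$.
The graph is cut out by $M$ equations, and restriction to the zero locus of one equation lowers perverse degrees by at most one.

\begin{thm}\label{barth}
Let $X\subset\pP^N$ be a closed subscheme over an algebraically closed field $k$ whose homogeneous ideal is licci at the irrelevant ideal.
Let $e$ be the largest integer with $e(e+1)/2\le\dim X+1$, and let $\ell$ be a prime invertible in $k$.
Then the restriction map
\[
H^i_{\text{\rm\'et}}(\pP^N,\F_\ell)\to H^i_{\text{\rm\'et}}(X,\F_\ell)
\]
is bijective for $i<\dim X-e$ and injective for $i=\dim X-e$.
If $k=\C$, the same holds for singular cohomology with integer coefficients.
\end{thm}

\begin{proof}
Put $n=N+1$, $\delta=\dim X+1$ and $c=n-\delta$.
Let $U=\pP^N\setminus X$, and let $\widetilde U\subset\A^n$ be the complement of the affine cone over $X$.
We must show that $H^i_c(U,\F_\ell)=0$ for $i<\delta-e$.
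Let $L$ be the extension by zero of $\F_\ell$ from $\widetilde U$ to $\A^n$.

\begin{claim}
$L\in\pD^{\ge\delta+1-e}(\A^n)$.
\end{claim}

\begin{proof}[Proof of Claim]
Apply Corollary \ref{model} to the local ring of $\A^n$ at the origin, with $A_0=k[y_1,\dots,y_c]$ and $\kappa=0$.
It provides a polynomial ring $A$ over $k$, say in $M$ variables, and an ideal $I\subset A$ satisfying \eqref{quadratic}.
After spreading out, it also provides an open neighborhood $W\subset\A^n$ of the origin and a morphism $\varphi\colon W\to\A^M$ such that $\varphi^{-1}(V(I))=W\setminus\widetilde U$.
Let $K$ be the extension by zero of $\F_\ell$ from $\A^M\setminus V(I)$ to $\A^M$.
Then $L|_W=\varphi^*K$.

Let $i\ge1$ and put $t_i=M+1-c-i$.
By (c), the perverse sheaf $\pH^{t_i}(K)$ is supported on the closed set where $I$ needs at least $c+i$ generators.
By \eqref{quadratic}, this set has codimension at least $c+\binom{i+1}{2}$.
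Since
\[
c+\binom{i+1}{2}-M+t_i=\binom{i}{2}+1,
\]
it follows from (a) that $\pH^{t_i}(K)[-t_i]\in D^{\ge\binom i2+1}$.

The maximality of $e$ means that $\binom{e+1}{2}+e+1>\delta$.
Hence $\binom i2+1\ge\delta+1-e$ for all $i\ge e+1$.
In the triangle
\[
\ptau_{\le M-c-e}K\to K\to\ptau_{\ge M+1-c-e}K\xrightarrow{+1},
\]
the first term therefore lies in $D^{\ge\delta+1-e}$.
The same is true of its pullback by $\varphi$, which then lies in $\pD^{\ge\delta+1-e}$ by (a).
The pullback of the third term lies in $\pD^{\ge\delta+1-e}$ by (d).
This proves the claim over $W$.
Finally, $L$ is invariant under scaling, and the scalings of $W$ cover $\A^n$.
\end{proof}

By the claim and (b), $H^i_c(\widetilde U,\F_\ell)=0$ for $i\le\delta-e$.
The projection $\pi\colon\widetilde U\to U$ is a $\mathbb G_m$-torsor.
So $R^q\pi_!\F_\ell$ is constant of rank one for $q=1,2$, and zero otherwise.
Let $i_0$ be the least degree with $H^{i_0}_c(U,\F_\ell)\ne0$.
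In the Leray spectral sequence the term $E_2^{i_0,1}$ survives, so $H^{i_0+1}_c(\widetilde U,\F_\ell)\ne0$.
Thus $i_0\ge\delta-e$, as desired.

Over $\C$, the comparison theorem gives $H^i(\pP^N,X;\F_\ell)=0$ for all $i<\delta-e$ and all primes $\ell$.
The groups $H_i(\pP^N,X;\Z)$ are finitely generated, so they vanish in the same range.
Then so do the groups $H^i(\pP^N,X;\Z)$.
\end{proof}

\begin{rem}
The range in Theorem \ref{barth} is nearly optimal.
Let $X\subset\pP^N_\C$ be defined by the ideal $J$ of Example \ref{pfaffian}, with $m\ge2$.
Then $n=N+1=m(2m+1)$, and $e\le e_0+1$ with $e_0=2m-2$.
The space $\widetilde U$ of alternating matrices of rank $2m$ is homogeneous under $\mathrm{GL}_{2m+1}(\C)$.
It is homotopy equivalent to
\[
\mathrm U(2m+1)/(\mathrm{Sp}(m)\times\mathrm U(1)),
\]
a closed orientable manifold of dimension $n+2m$.
By Poincar\'e duality, $H^{n-2m}_c(\widetilde U,\Q)\ne0$.
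Hence $H^i(\pP^N,X;\Q)\ne0$ for some $i\le N-2m=\dim X-e_0+1$.
For these varieties the range of the theorem can thus be enlarged by at most one.
\end{rem}

We end with the part of Question \ref{main question} that remains open.
The determinantal ideals of Proposition \ref{radical} have excess asymptotic to $(c-1)\sqrt n$ as $m$ grows.
So for $c\ge3$ the constant $\sqrt2$ of Theorem \ref{licci thm} cannot serve for all Cohen--Macaulay ideals.
However, we know of no family of fixed height whose excess grows faster than a constant multiple of $\sqrt n$.

\begin{ques}\label{open}
Fix $c\ge3$.
Is there a constant $C$ such that $\cd(S,\ba)\le C\sqrt{\dim S}$ for every Cohen--Macaulay ideal $\ba$ of height $c$ in a regular local ring $S$?
\end{ques}

By Theorem \ref{class thm}, in a sequence of counterexamples the ratio $\Phi(\bb)/\dim S$ would have to tend to infinity, however the ideals $\bb$ are chosen in the respective linkage classes.

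\end{document}
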